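\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\frac12}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\title[The Bouchard--Mari\~no formula for networks]
{The cut-and-join equation with independent times and the Bouchard--Mari\~no formula for networks of spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

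\begin{abstract}
We write the cut-and-join equation on a spectral curve with a separate time for each marked point, and solve it by a residue recursion. The recursion requires no global projection of the curve, and it reduces to that of Eynard and Orantin when there is one. We prove that the generating functions it computes are closed under the cut-and-join evolution and under gluing. It therefore computes, in all genera, every network of Hurwitz numbers and triple Hodge integrals with arbitrary cut-and-join times on the edges. The Bouchard--Mari\~no formula is the case of one vertex and equal times.
\end{abstract}

\maketitle
\allowdisplaybreaks
\tableofcontents

\section{Introduction}

Our aim is to extend the Bouchard--Mari\~no formula \cite{BM}, proved by Eynard, Mulase and Safnuk \cite{EMS}, to all generating functions that can be built from spectral curves by the cut-and-join evolution and by gluing. In general such a function lives on a curve with no global projection, where the Eynard--Orantin recursion \cite{EO1} cannot be written down. We replace it by a recursion that comes directly from the cut-and-join equation.

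Let $h_{g,\mu}$ be the weighted number of connected genus $g$ covers of $\bP^1$ with profile $\mu$ over $\infty$ and $r=2g-2+\ell(\mu)+|\mu|$ fixed simple branch points. In terms of the operator
$$
\cK=\half\sum_{i,j\ge1}\left((i+j)p_ip_j\frac{\partial}{\partial p_{i+j}}
+ij\,p_{i+j}\frac{\partial^2}{\partial p_i\partial p_j}\right),
$$
the cut-and-join equation \cite{GJ} says that
\begin{equation}\label{eq:hurwitz}
\exp\sum_{g,\mu}\hbar^{2g-2+\ell(\mu)}\,h_{g,\mu}\frac{s^r}{r!}\,p_\mu=e^{s\hbar\cK}e^{p_1/\hbar}.
\end{equation}
By the main theorem of \cite{EMS}, this function is computed by the Eynard--Orantin recursion on the Lambert curve $x=\log z-sz$, $y=z$, where one may take $s=1$. The time $s$ enters only through the direction of the projection $x$. We shall give every point its own direction.

\begin{Def}
A \emph{spectral curve} $\cS$ consists of a compact Riemann surface $C$, possibly disconnected, a flat $SL_2(\bC)$-bundle $V$ of rank two on $C$, a meromorphic $V$-valued $1$-form $\nu$ without zeros, and a marking, defined below.

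Let $D$ be the polar divisor of $\nu$. In a flat unimodular frame we write $\nu=(dx,dy)$ and $x_\theta=x+\theta y$. A \emph{direction} at $z\in C$ is a line in $V_z^*$. We label it by $\theta\in\bP^1$ or by the form $dx_\theta$. It is \emph{transversal} if this form does not vanish at $z$ as a section of $K_C(D)$. All directions at $z$ but one are transversal, so the transversal pairs $q=(z,\theta)$ form a bundle of affine lines $P\to C$.

A \emph{marking} is a maximal system of disjoint, homologically independent loops in $C$ avoiding $D$, called the $A$-loops, with a flat transversal direction along each.
\end{Def}

Let $B$ be the Cauchy differentiation kernel of $C$ with vanishing $A$-periods. Put $\omega_{0,1}=0$ and $\omega_{0,2}(q_1,q_2)=B(z_1,z_2)$. For $L=\{1,\dots,n\}$ let
\begin{equation}\label{eq:R}
R_{g,n}(q;q_L)=\omega_{g-1,n+2}(q,q,q_L)+
\sum_{\substack{g_1+g_2=g\\ I\sqcup I'=L}}\omega_{g_1,|I|+1}(q,q_I)\,\omega_{g_2,|I'|+1}(q,q_{I'}),
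\end{equation}
where $\omega_{0,2}(q,q)$ means the value at $z'=z$ of $B(z,z')-dx_\theta(z)dx_\theta(z')/(x_\theta(z)-x_\theta(z'))^2$. Choose a holomorphic field of directions $\sigma$ on $C$, not necessarily flat, that is transversal outside a finite set. For $2g-1+n>0$ define
\begin{equation}\label{eq:rec}
\boxed{\;\omega_{g,n+1}(q_0,q_L)=-\half\sum_{a}\Res_{z=a}B(z_0,z)
\int_{\sigma(z)}^{\theta_a}\frac{R_{g,n}\big((z,\theta);q_L\big)}{dx_\theta(z)^2}\,d\theta .\;}
\end{equation}
The sum runs over $z_0,\dots,z_n$ and the points where $\sigma$ is not transversal. At $a=z_i$ we take $\theta_a=\theta_i$. At the other points $\theta_a$ is any transversal direction. In both cases $\theta_a$ is extended flatly near $a$. The integrand will turn out to be a polynomial $1$-form on the fiber of $P$.

\begin{thm}\label{thm:rec}
The forms $\omega_{g,n}$ are symmetric and do not depend on the choices made in \eqref{eq:rec}. Suppose that $\cS$ has a global flat direction $dx$ that is transversal on $D$ and has only simple zeros. Then the forms taken in this direction satisfy the Eynard--Orantin recursion
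\begin{multline}\label{eq:EO}
\omega_{g,n+1}(z_0,z_L)=\sum_{dx(a)=0}\Res_{z=a}
\frac{\int_{\bar z}^zB(z_0,\cdot)}{2\big(y(z)-y(\bar z)\big)dx(z)}\\
\times\Big(\omega_{g-1,n+2}(z,\bar z,z_L)+\sum\omega_{g_1,|I|+1}(z,z_I)\,\omega_{g_2,|I'|+1}(\bar z,z_{I'})\Big),
\end{multline}
where $z\mapsto\bar z$ is the deck transformation of $x$ near $a$.
\end{thm}

A \emph{leg} of $\cS$ is a simple pole $c$ of $\nu$, together with a frame and primitives $x_c,y_c$ such that $X_c=e^{x_c}$ is a coordinate centered at $c$, and $y_c$ is holomorphic and vanishes at $c$. Fix a set of legs, and take variables $p^c_1,p^c_2,\dots$ for each. Expand the forms at the legs, in the directions $dx_{c_i}$:
$$
\omega_{g,n}=\sum_{\mu_i\ge1}F_{g,n}[c_1\mu_1,\dots,c_n\mu_n]\prod_{i=1}^n d\big(X_{c_i}(z_i)^{\mu_i}\big).
$$
Here we replace $\omega_{0,1}$ by $y_c\,dx_c$, and we subtract $dX\,dX'/(X-X')^2$ from $\omega_{0,2}$ if $c_1=c_2$. The \emph{partition function} of $\cS$ is
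$$
Z(p)=\exp\sum_{g\ge0,\,n\ge1}\frac{\hbar^{2g-2+n}}{n!}\sum_{c_i,\mu_i}F_{g,n}[c_1\mu_1,\dots,c_n\mu_n]\,p^{c_1}_{\mu_1}\cdots p^{c_n}_{\mu_n}.
$$
Let $\cK_c$ be the operator $\cK$ in the variables $p^c$, and let $\ev$ be evaluation at $p=0$. Put $\alpha^c_k=k\,\partial/\partial p^c_k$ and $\alpha^c_{-k}=p^c_k$ for $k>0$, put $\alpha_0^c=0$, and let $\alpha^c_k(s)=e^{-s\hbar\cK_c}\alpha^c_ke^{s\hbar\cK_c}$.

\begin{thm}\label{thm:flow}
Take legs $c_i$, integers $k_i$ and complex numbers $s_i$, for $1\le i\le n$. Let $X_i=\exp(x_{c_i}-s_iy_{c_i})(z_i)$, and let $q_i$ be the point $z_i$ with the direction $d\log X_i$. Then
\begin{equation}\label{eq:multi}
\ev\big(\alpha^{c_1}_{k_1}(s_1)\cdots\alpha^{c_n}_{k_n}(s_n)Z\big)
=\Res_{z_n=c_n}\cdots\Res_{z_1=c_1}\ \prod_{i=1}^nX_i^{-k_i}\sum_\pi\prod_{I\in\pi}\widetilde\omega_{|I|}(q_I).
\end{equation}
Here $\pi$ runs over the set partitions of $\{1,\dots,n\}$, and $\widetilde\omega_m=\sum_g\hbar^{2g-2+m}\omega_{g,m}$ with $\omega_{0,1}(q_i)$ replaced by $y_{c_i}d\log X_i$. In particular, replacing $x_c$ by $x_c-sy_c$ at a single leg changes $Z$ into $e^{s\hbar\cK_c}Z$.
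\end{thm}

\begin{cor}\label{cor:hurwitz}
The curve $C=\bP^1$, $x=\log z$, $y=z$, with its leg at $z=0$, has $Z=e^{p_1/\hbar}$. Hence \eqref{eq:rec} computes the Hurwitz numbers with independent times
\begin{equation}\label{eq:times}
\ev\big(\alpha_{\mu_1}e^{(s_1-s_2)\hbar\cK}\alpha_{\mu_2}\cdots e^{(s_{n-1}-s_n)\hbar\cK}\alpha_{\mu_n}e^{s_n\hbar\cK}e^{p_1/\hbar}\big).
\end{equation}
The case $s_1=\dots=s_n=1$ is the Bouchard--Mari\~no formula.
\end{cor}

The function \eqref{eq:times} counts the ways to multiply the identity permutation by transpositions, remove a cycle of length $\mu_n$, multiply by transpositions of the remaining letters, remove a cycle of length $\mu_{n-1}$, and so on.

A \emph{network} $\Gamma$ is a spectral curve with some disjoint pairs $e=(c,c')$ of legs, called edges, and a complex number $s_e$ for each edge. Its vertices are the components of $C$. Its amplitude is
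\begin{equation}\label{eq:amp}
Z_\Gamma(Q;p)=\left.\exp\Big(-\sum_e\sum_{k\ge1}kQ_e^k\frac{\partial^2}{\partial p^c_k\partial p^{c'}_k}\Big)
\Big(\prod_ee^{s_e\hbar\cK_c}\Big)Z\,\right|_{p^c=p^{c'}=0\text{ for all }e}.
\end{equation}
This is a formal series in the $Q_e$ and the variables of the free legs. Our main result is the following.

\begin{thm}[The gluing formula]\label{thm:main}
For every network there is a holomorphic family of spectral curves $\cS_Q$, defined for $0<|Q_e|<r_0$, in which the legs of each edge are joined by a neck with
$$
x_{c'}=-x_c+s_ey_c+\log Q_e,\qquad y_{c'}=-y_c,
$$
and for which the following holds.
\begin{enumerate}
\item The partition function of $\cS_Q$ is $Z_\Gamma(Q;p)/Z_\Gamma(Q;0)$.
\item We have $\log Z_\Gamma(Q;0)=\sum_{g\ge0}\hbar^{2g-2}F_g(Q)$, where $F_g(0)=0$ and
\begin{equation}\label{eq:Fg}
Q_e\frac{\partial F_g}{\partial Q_e}=\frac{\delta_{g,1}}{24}+
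\frac1{4\pi i}\oint_{c'}\left(\frac{R_{g,0}}{dx_{c'}}+2y_{c'}\,\omega_{g,1}+\delta_{g,0}\,y_{c'}^2\,dx_{c'}\right).
\end{equation}
The integral goes around the neck, and the forms are those of $\cS_Q$ in the direction $dx_{c'}$.
\end{enumerate}
All coefficients of $\log Z_\Gamma$ in $\hbar$ and $p$ converge on the same polydisc $|Q_e|<r_0$.
\end{thm}

\begin{rem}\label{rem:scope}
We comment on the range of the theorem.
\begin{enumerate}
\item There is no condition on the graph, on the times $s_e$, on the genera of the vertices, or on the other poles of $\nu$. The Hurwitz function \eqref{eq:hurwitz} and the generating function of triple Hodge integrals (Proposition~\ref{prop:hodge}) may be used as vertices in any combination.
\item The times $s_e$ become the monodromy of $V$. On a graph with two independent loops it can be irreducible, as in the Appendix. Then $\cS_Q$ has no flat direction, and \eqref{eq:EO} has no meaning on it.
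\item We do not treat edges carrying higher completed cycles, and we do not identify the partition functions of orbifold vertices.
\end{enumerate}
\end{rem}

We now describe earlier work. A matrix model approach to the Bouchard--Mari\~no formula is given in \cite{BEMS}. The formula was later extended to weighted Hurwitz numbers and hypergeometric tau functions \cite{ACEH,BDKS}, and recently to leaky Hurwitz numbers \cite{HK}. It is also a limit of the remodeling conjecture \cite{BKMP}. That conjecture was proved for $\bC^3$ by Chen and Zhou \cite{Chen,Zhou}, for smooth semi-projective toric Calabi--Yau threefolds by Eynard and Orantin \cite{EO3}, and for semi-projective orbifolds by Fang, Liu and Zong \cite{FLZ}. Several branes are treated in \cite{FLYZ}. These are the results closest to Theorem~\ref{thm:main}. The rule \eqref{eq:amp} is the gluing rule of the topological vertex \cite{AKMV,DF,LLLZ}, but on a toric threefold the torus action dictates the times and makes $V$ trivial.

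Several ideas below come from elsewhere. The picture of a free boson on a curve, transformed by canonical transformations between patches, is due to Aganagic, Dijkgraaf, Klemm, Mari\~no and Vafa \cite{ADKMV}. Kontsevich and Soibelman \cite{KS} placed the recursion on foliated symplectic surfaces. Forms that mix the two directions $dx$ and $dy$ occur in the theory of the $x$--$y$ swap \cite{EO2,ABDKS1}. The variation of the Eynard--Orantin forms under a change of $x$ at all points at once is known, see \cite{ABDKS2}. The series $E(u)$ of Section~\ref{sect:direct} is a basic tool of \cite{BDKS,ABDKS2}. What we add is the closed recursion \eqref{eq:rec} and the gluing formula for arbitrary curves and times.

Section~\ref{sect:caj} shows that \eqref{eq:rec} solves a cut-and-join equation at each point and deduces the symmetry. Section~\ref{sect:direct} derives \eqref{eq:EO} by taking direct images. Section~\ref{sect:leg} proves Theorem~\ref{thm:flow} and identifies the Hurwitz and Hodge vertices. The curves $\cS_Q$ are constructed in Section~\ref{sect:curves}, and Theorem~\ref{thm:main} is proved in Section~\ref{sect:proof}. The Appendix contains examples.

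\section{The cut-and-join equation on a spectral curve}\label{sect:caj}

In this section we prove the first assertion of Theorem~\ref{thm:rec}.

Near any point of $C$, choose a frame in which $dy$ is transversal. Then $dx/dy$ is holomorphic, and $t=dy/dx_\theta$ is an affine coordinate on the fibers of $P$. We have
\begin{equation}\label{eq:t}
\frac{\partial t}{\partial z}=-\Big(\frac{dx}{dy}\Big)'t^2,\qquad
\frac{d\theta}{(dx_\theta)^2}=-\frac{dt}{(dy)^2}\quad\text{on a fiber}.
\end{equation}
The form $d\theta/(dx_\theta)^2$ does not depend on the frame, because it equals $\ell\wedge d\ell/\ell(\nu)^2$ for a variable covector $\ell$. By \eqref{eq:t}, differentiation in $z$ at fixed $\theta$ preserves polynomials in $t$ with holomorphic coefficients. The term $\omega_{0,2}(q,q)$ differs from the Schwarzian $-\frac16\{x_\theta,z\}dz^2$ by a holomorphic term independent of $\theta$. It is therefore a polynomial in $t$ with at most double poles on $D$, and these poles are cancelled by $1/(dy)^2$.

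\begin{Def}
A form on $P^n$, of degree one in each $z_i$, is \emph{admissible} if it satisfies two conditions. It is locally a polynomial in $t_1,\dots,t_n$ whose coefficients are meromorphic, with poles only on the diagonals $z_i=z_j$. Its restriction to $\theta_i=\theta_j$, in a common flat frame, has no pole on $z_i=z_j$.
\end{Def}

It is convenient to treat $\omega_n=\sum_g\hbar^{2g-2+n}\omega_{g,n}$ as the cumulants of a symbol $J$. We define its moments by
$$
\la J(q_1)\cdots J(q_n)\ra=\sum_\pi\prod_{I\in\pi}\omega_{|I|}(q_I).
$$
For nearby points with the same direction $\theta$, colons $\no{J(q_1)\cdots J(q_k)}$ mean that we subtract $dx_\theta\,dx'_\theta/(x_\theta-x_\theta')^2$ from each $\omega_2$ that has both arguments inside the colons. If the stable forms are admissible, the points inside the colons may coincide. An identity between such expressions means that they have the same moments with any further factors $J(q_i)$ at generic points. Equivalently, they have the same joint cumulants with these factors. Note that $R_{g,n}$ is the coefficient of $\hbar^{2g-2+n}$ in the joint cumulant of $\no{J(q)^2},J(q_1),\dots,J(q_n)$.

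\begin{prop}\label{prop:basic}
The forms defined by \eqref{eq:rec} are independent of the choices, admissible and symmetric. They satisfy the cut-and-join equation
\begin{equation}\label{eq:caj}
\frac{\partial}{\partial\theta}\omega_{g,n+1}\big((z,\theta),q_L\big)=-\half\,d_z\frac{R_{g,n}\big((z,\theta);q_L\big)}{dx_\theta(z)^2}.
\end{equation}
Their periods vanish on every loop that carries a flat transversal direction and on which $B$ has zero period.
\end{prop}

\begin{proof}
Equation \eqref{eq:caj} is trivially true for $\omega_{0,1}$ and $\omega_{0,2}$. We prove the proposition for $\omega_{g,n+1}$ by induction on $2g+n$. Only earlier forms enter $R_{g,n}$. The restriction of an admissible form to $q_i=q_j$ is computed by finitely many $z$-derivatives, so it is again polynomial on the fibers. By \eqref{eq:t}, the function
$$
\Phi(z;\theta',\theta'')=-\half\int_{\theta'}^{\theta''}\frac{R_{g,n}\big((z,\theta);q_L\big)}{dx_\theta(z)^2}\,d\theta
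$$
is thus polynomial on all fibers and holomorphic for $z\ne z_1,\dots,z_n$.

\emph{The choices.} A change of $\theta_a$, for $a\ne z_0,\dots,z_n$, adds to $\Phi$ a function holomorphic at $a$. A change of $\sigma$ to $\sigma'$ adds the global meromorphic function $\Phi(z;\sigma'(z),\sigma(z))$, whose contributions sum to zero by the residue theorem. We may therefore take $\sigma$ transversal at $z_0,\dots,z_n$.

\emph{The equation and the periods.} The residue at $z_0$ is $d_{z_0}\Phi(z_0;\sigma(z_0),\theta_0)$. The other residues depend on $q_0$ only through $B(z_0,z)$. This proves \eqref{eq:caj} and the vanishing of the periods in $z_0$.

\emph{Admissibility.} Each residue involves finitely many $z$-derivatives. It is therefore polynomial on the fibers, with poles only on the diagonals. If $\theta_i=\theta_j$, then the residues at $z_i$ and $z_j$ combine into one integral over a circle around both points. By induction this integral and the other residues are holomorphic across $z_i=z_j$.

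\emph{Symmetry.} The form is symmetric in $q_1,\dots,q_n$ by induction. Fix generic $q_I=(q_2,\dots,q_n)$ and write
$$
\omega=\omega_{g,n+1}(q_0,q_1,q_I),\qquad
r_0=\frac{R_{g,n}(q_0;q_1,q_I)}{dx_{\theta_0}(z_0)^2},\qquad
r_1=\frac{R_{g,n}(q_1;q_0,q_I)}{dx_{\theta_1}(z_1)^2}.
$$
We know that $\partial_{\theta_0}\omega=-\half d_{z_0}r_0$. We claim that $\Delta=\partial_{\theta_1}\omega+\half d_{z_1}r_1$ is zero. Applying \eqref{eq:caj} to the earlier forms gives
$$
\partial_{\theta_1}r_0=-\half d_{z_1}S,\qquad \partial_{\theta_0}r_1=-\half d_{z_0}S.
$$
In both equations $S$ is the coefficient of $\hbar^{2g-3+n}$ in the joint cumulant of $\no{J(q_0)^2}/dx_{\theta_0}^2$, $\no{J(q_1)^2}/dx_{\theta_1}^2$ and $J(q_2),\dots,J(q_n)$. Hence $\partial_{\theta_0}\Delta=0$, and $\Delta$ is a meromorphic $1$-form in $z_0\in C$.

For $j\ge2$ it has no pole at $z_j$, as we see by taking $\theta_0=\theta_j$. To examine a generic point $z_1$, take $\theta_0=\theta_1=\theta$. Put $x_i=x_\theta(z_i)$ and $u_i=\omega_{g,n}(q_i,q_I)/dx_i$. By admissibility $(\partial_{\theta_0}+\partial_{\theta_1})\omega$ is regular at $z_0=z_1$. The only singular terms of $r_0$ and $r_1$ are those containing $B(z_0,z_1)$. So, modulo regular terms,
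$$
\Delta\equiv\half(d_{z_0}r_0+d_{z_1}r_1)
\equiv d_{z_0}\frac{u_0\,dx_1}{(x_0-x_1)^2}+d_{z_1}\frac{u_1\,dx_0}{(x_0-x_1)^2}
=d_{z_0}d_{z_1}\frac{u_0-u_1}{x_0-x_1},
$$
which is regular. Thus $\Delta$ is holomorphic in $z_0$. Its $A$-periods vanish, so $\Delta=0$.

It follows that $\omega_{g,n+1}(q_0,q_1,q_I)-\omega_{g,n+1}(q_1,q_0,q_I)$ is independent of $\theta_0$ and $\theta_1$. By admissibility it is holomorphic on $C\times C$. The double $A$-periods of each of the two terms vanish, so the difference is zero.
\end{proof}

We shall use a second form of \eqref{eq:caj}. Away from $D$, put
$$
Y=y+\hbar\frac{J}{dx_\theta},
$$
and regard it as a function of $\theta$ and the coordinate $x=x_\theta$. Since $\partial_\theta|_x=\partial_\theta|_z-y\,\partial_x$, the equations \eqref{eq:caj} for all $g,n\ge0$ are equivalent to
\begin{equation}\label{eq:burgers}
\partial_\theta Y=-\half\,\partial_x\no{Y^2}\qquad\text{at fixed }x.
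\end{equation}

\section{The direct image and the Eynard--Orantin recursion}\label{sect:direct}

In this section we prove \eqref{eq:EO}. At a zero of $dx$ the forms are regular in every other direction. We use conservation laws of \eqref{eq:burgers} to carry this information back to the direction $dx$.

\begin{lem}\label{lem:E}
The formal Laurent series in $u$
$$
E(u)=\frac1u\,\no{\exp\Big(\frac1\hbar\int_{x-u\hbar/2}^{x+u\hbar/2}Y\,dx\Big)}
$$
satisfies $\partial_\theta E=-\partial_x\partial_uE$ at fixed $x$.
\end{lem}

\begin{proof}
Write $Y_i=Y(x_i)$. Apply \eqref{eq:burgers} to each factor of a product and restore the colons by Wick's rule, in which a contraction equals $\hbar^2/(x_i-x_j)^2$. We obtain
$$
\partial_\theta\no{Y_1\cdots Y_k}=-\sum_i\no{Y_iY_i'\prod_{l\ne i}Y_l}
-\hbar^2\sum_{i<j}\partial_{x_i}\partial_{x_j}\no{\frac{Y_i-Y_j}{x_i-x_j}\prod_{l\ne i,j}Y_l}.
$$
The terms with two contractions cancel. Indeed, for three indices $i,j,l$ they add up to a multiple of the sum of the residues of $\big((x-x_i)(x-x_j)(x-x_l)\big)^{-2}dx$.

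Put $x_\pm=x\pm u\hbar/2$ and $Y_\pm=Y(x_\pm)$. Integrating over $x_1,\dots,x_k$ and summing over $k$, we find that $\partial_\theta$ multiplies $E$, inside the colons, by
$$
-\frac{Y_+^2-Y_-^2}{2\hbar}-\frac{Y_+'+Y_-'}2+\frac{Y_+-Y_-}{x_+-x_-}.
$$
Direct differentiation shows that $-\frac\hbar2(\partial_{x_+}^2-\partial_{x_-}^2)=-\partial_x\partial_u$ has the same effect.
\end{proof}

\begin{prop}\label{prop:loop}
Let $a\notin D$ be a zero of $dx$, and let $z_1,\dots,z_n\ne a$. With the first argument in the direction $dx$, we have for all $k\ge0$
\begin{equation}\label{eq:loop}
\Res_{a}x^k\omega_{g,n+1}=0,\qquad \Res_{a}x^k\Big(2y\,\omega_{g,n+1}+\frac{R_{g,n}}{dx}\Big)=0.
\end{equation}
\end{prop}

\begin{proof}
Write $E=e^{uy}\big(u^{-1}+\sum_{j\ge0}u^jm_j\big)$. Then $m_0=\hbar J/dx_\theta$ and $m_1=\half\hbar^2\no{J^2}/dx_\theta^2$. At fixed $z$, Lemma~\ref{lem:E} reads $\partial_\theta E=(y-\partial_u)\partial_{x_\theta}E$. Comparing powers of $u$ gives
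\begin{equation}\label{eq:mj}
\partial_\theta(m_j\,dx_\theta)=-j\,m_j\,dy-(j+1)\,dm_{j+1}.
\end{equation}
For a polynomial $f(x,y)$, let $f_j=(\partial/\partial y-\theta\,\partial/\partial x)^jf$. On the curve we have
$$
\partial_\theta f_j=-j\frac{\partial f_{j-1}}{\partial x},\qquad df_j=\frac{\partial f_j}{\partial x}\,dx_\theta+f_{j+1}\,dy.
$$
Together with \eqref{eq:mj}, this shows that the finite sum $\beta_\theta=\sum_jf_jm_j\,dx_\theta$ satisfies
$$
\partial_\theta\beta_\theta=-d_zh,\qquad h=\sum_{j\ge1}jf_{j-1}m_j.
$$

Since $\nu$ has no zeros, $dy(a)\ne0$, and we can use $t=dy/dx_\theta$ near $a$. The expression $m_j$ is a sum of products of factors $\partial_{x_\theta}^{2l}(J/dx_\theta)$ with $l\ge0$ and $\partial_{x_\theta}^{2l}y$ with $l\ge1$. In each product the numbers $2l+1$ add up to $j+1$. By \eqref{eq:t} and $\partial_{x_\theta}=t\,\partial_y$, each factor contributes at least $t^{2l+1}$. So the moments of $m_j$ are polynomials in $t$ divisible by $t^{j+1}$.

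On the other hand, $f_{j-1}$ has degree at most $j-1$ in $\theta=1/t-dx/dy$, and $d\theta=-dt/t^2$. Hence $h\,d\theta$ is a polynomial form in $t$, with coefficients holomorphic near $a$. Integrating from $\theta=0$ to $\theta=1$, we see that $\beta_0-\beta_1$ is the differential of a meromorphic function near $a$. The direction $\theta=1$ is transversal at $a$, so $\beta_1$ is holomorphic there. Therefore $\Res_a\beta_0=0$. The cases $f=x^k$ and $f=x^ky$ give \eqref{eq:loop}.
\end{proof}

The passage from \eqref{eq:loop} to \eqref{eq:EO} is known \cite{BEO}. It is the direct image argument of \cite{EMS}, and we include it to fix the signs.

\begin{proof}[Proof of \eqref{eq:EO}]
Take all directions equal to $dx$. The stable forms then have poles only at the zeros of $dx$. Near such a zero $a$, put $w=\omega_{g,n+1}/dx$ and $r=R_{g,n}/dx^2$, and let a bar denote evaluation at $\bar z$. Equations \eqref{eq:loop} say that the direct images
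$$
w+\bar w\qquad\text{and}\qquad 2(yw+\bar y\bar w)+r+\bar r
$$
are holomorphic. Let $r^\times dx^2$ be the expression in parentheses in \eqref{eq:EO}. Then $r+\bar r+2r^\times$ is obtained from \eqref{eq:R} by taking direct images in both copies of $q$, so it is holomorphic by the first equation of \eqref{eq:loop}. For $(g,n)=(1,0)$ we use instead that the double direct image of $B$ has polar part $2\,dx\,dx'/(x-x')^2$.

Thus $(y-\bar y)w-r^\times$ is holomorphic, and $\omega_{g,n+1}$ has the same polar part at $a$ as $r^\times dx/(y-\bar y)$. The form $\omega_{g,n+1}$ has no residues and no $A$-periods, so it equals $\sum_a\Res_{z=a}\big(\int_a^zB(z_0,\cdot)\big)\omega_{g,n+1}(z,z_L)$. Substituting the polar parts and averaging over $z\mapsto\bar z$ gives \eqref{eq:EO}.
\end{proof}

\section{The Laplace transform at a leg}\label{sect:leg}

In this section we identify \eqref{eq:caj} with the Laplace transform of the action of $\cK$. Near a leg $c$ we use its frame and write $\cJ=J+\hbar^{-1}y_c\,dx_\theta=\hbar^{-1}Y\,dx_\theta$. The sum over $\pi$ in \eqref{eq:multi} is $\la\cJ(q_1)\cdots\cJ(q_n)\ra$ with $\theta_i=-s_i$.

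\begin{proof}[Proof of Theorem~\ref{thm:flow}]
First let all $s_i=0$. Move the multiplication operators on the left side of \eqref{eq:multi} to the left, where $\ev$ kills them. The commutators $[\alpha_k,\alpha_{-k}]=k$ that arise are the coefficients of
\begin{equation}\label{eq:contraction}
\frac{dX\,dX'}{(X-X')^2}=\sum_{k>0}kX^kX'^{-k}\,dx\,dx',\qquad |X|<|X'|.
\end{equation}
The remaining derivatives of $Z$ give sums over set partitions of products of the $F_{g,m}$. By the definition of $F_{g,m}$, the result is the right side of \eqref{eq:multi}.

For general $s_i$, both sides are Laurent series in $\hbar$ with entire coefficients. On the left we have
\begin{equation}\label{eq:ode}
\frac{d}{ds}\alpha_k(s)=\frac{\hbar k}2\sum_{i+j=k}\no{\alpha_i(s)\alpha_j(s)},
\end{equation}
where the colons place the larger index on the right. On the right side of \eqref{eq:multi} we differentiate at fixed $X_i$ and use \eqref{eq:burgers} with $\theta=-s$. In \eqref{eq:burgers} we may regularize with \eqref{eq:contraction} in place of $dx\,dx'/(x-x')^2$, since this changes $\no{Y^2}$ by a constant. Subtracting \eqref{eq:contraction} from two adjacent factors with equal times corresponds exactly to the colons in \eqref{eq:ode}.

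So the iterated residues satisfy the system \eqref{eq:ode} as well. On both sides the sum over $i+j=k$ is finite at each order in $\hbar$: the operators to the left lower the degree by a bounded amount, and the earlier residues leave poles of bounded order. By induction, all derivatives of the two sides agree at $s=0$. This proves \eqref{eq:multi}. For the last assertion, take equal times on the leg $c$, time zero on the other legs, and use $\ev\circ\,\cK_c=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hurwitz}]
The map $(z,\theta)\mapsto(\lambda z,\theta/\lambda)$ preserves $B$ and $dx_\theta$, and it divides $d\theta$ by $\lambda$. By \eqref{eq:rec}, pulling back by it multiplies $\omega_{g,n}$ by $\lambda^{2-2g-n}$. For $2g-2+n>0$ and all $\theta_i=0$, the form $\omega_{g,n}$ is thus holomorphic at the origin and homogeneous of negative degree, so it vanishes. As $X=z$, the only remaining contribution to $Z$ is $y\,dx=dX$. Hence $Z=e^{p_1/\hbar}$, and \eqref{eq:times} is a case of \eqref{eq:multi}.

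By Theorem~\ref{thm:flow}, the expansion in $X=ze^{-z}$, in the direction $d(\log z-z)$, gives \eqref{eq:hurwitz} with $s=1$. This direction is transversal at $0$ and $\infty$, and it has one simple zero. So \eqref{eq:EO} applies, and it is the Bouchard--Mari\~no recursion.
\end{proof}

The basic trivalent vertex is $C=\bP^1$ with
$$
x=\log z+f\log(1-z),\qquad y=\log(1-z),\qquad f\ne0,-1.
$$
Put $(w_1,w_2,w_3)=(1,f,-f-1)$, with indices modulo $3$, and $(\zeta_1,\zeta_2,\zeta_3)=\big(z,\frac{z-1}z,\frac1{1-z}\big)$. The three legs are given by $X_i=\zeta_i(1-\zeta_i)^{w_{i+1}/w_i}$ and $y_i=\log(1-\zeta_i)$. Note that $d\log X_i=dx/w_i$. Let $\Lambda=\prod_{i=1}^3\Lambda_g^\vee(w_i)$, where $\Lambda_g^\vee(w)=\sum_j(-1)^j\lambda_jw^{g-j}$ and the $\lambda_j$ are the Chern classes of the Hodge bundle.

\begin{prop}\label{prop:hodge}
For $2g-2+n>0$, the coefficients of this vertex are the three-partition Hodge integrals
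$$
F_{g,n}[i_1\mu_1,\dots,i_n\mu_n]=(-1)^{g-1}(w_1w_2w_3)^{n-1}
\int_{\overline{\mathcal M}_{g,n}}\Lambda\prod_{j=1}^n\frac{D_{i_j}(\mu_j)}{w_{i_j}(w_{i_j}-\mu_j\psi_j)},
$$
where $D_i(\mu)=\prod_{a=1}^{\mu-1}(\mu w_{i+1}/w_i+a)/(\mu-1)!$.
\end{prop}

\begin{proof}
Let $\phi_0=-1/\big(w_3(w_1+w_3z)\big)$ and $\phi_k=(d/dx)^k\phi_0$. The theorem of Chen and Zhou \cite{Chen,Zhou} states that the solution of \eqref{eq:EO} on this curve is
$$
\omega_{g,n}=(-1)^{g-1}(w_1w_2w_3)^{n-1}\sum_{k_1,\dots,k_n}\la\tau_{k_1}\cdots\tau_{k_n}\Lambda\ra_{g,n}\prod_jd\phi_{k_j}(z_j).
$$
Up to a constant, $\phi_0$ equals $-1/\big(w_{i+2}(w_i+w_{i+2}\zeta_i)\big)$ for each $i$. Lagrange inversion gives $d\phi_k=w_i^{-2}\sum_\mu D_i(\mu)(\mu/w_i)^k\,d(X_i^\mu)$. Summing over the $k_j$ gives the formula.
\end{proof}

\section{Analysis of the glued curves}\label{sect:curves}

In this section we construct $\cS_Q$. By Theorem~\ref{thm:flow} we can absorb each $s_e$ into the frame of the leg $c$. From now on all $s_e=0$, and the frames of different legs are unrelated. Components without a glued leg are not affected by the gluing, so we assume there are none. Let $C^\circ$ be $C$ with the glued legs removed.

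We use Grauert's theorem in the following form \cite[Chapter III]{BS}. Consider a vector bundle on a proper flat family of curves over a complex manifold. The vanishing of $H^1$ on a fiber is an open condition. If $\dim H^1$ is constant, then both direct images are vector bundles, with fibers $H^0$ and $H^1$.

Let $\gamma=(x,y)$ be a local primitive of $\nu$. We deform it to $(\hat x,\hat y)=\gamma+\xi$, where $\xi=(\xi_x,\xi_y)$ is a holomorphic section of $V$. The form
\begin{equation}\label{eq:lambda}
\lambda=\xi_y\,dx-\xi_x\,dy+\half(\xi_y\,d\xi_x-\xi_x\,d\xi_y)
=\hat y\,d\hat x-y\,dx-d\Big(y\xi_x+\half\xi_x\xi_y\Big)
\end{equation}
does not depend on the frame.

\begin{prop}\label{prop:family}
There is a holomorphic family $(C_Q,V,\nu_Q)$ over a polydisc, whose central fiber is $C$ with the paired legs identified, with the following properties.
\begin{enumerate}
\item Away from the nodes, $\nu_Q=d(\gamma+\xi)$ in local trivializations of the family. Here $\xi$ is holomorphic and vanishes at $Q=0$, and the functions $\gamma+\xi$ agree on overlaps.
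\item The node $e$ is smoothed if $Q_e\ne0$. On its neck we have $\hat x_c+\hat x_{c'}=\log Q_e$ and $\hat y_c+\hat y_{c'}=0$, and the direction $d\hat x_c$ is transversal.
\item The form $\lambda$ is holomorphic on $D\cap C^\circ$. Its periods on the $A$-loops and around the glued legs vanish.
\end{enumerate}
\end{prop}

\begin{proof}
On each component choose two points $b,b'$ away from $D$ and the $A$-loops. Choose vector fields $v_j$, meromorphic near the points $b$, whose classes span $H^1(C,T_C(-D))$. For small parameters $\tau_j$ and $\epsilon_e$, reglue a disc around each $b$ by $f_\tau(z)=z+\sum_j\tau_jv_j(z)$, and join the legs of $e$ by the neck $X_cX_{c'}=\epsilon_e$. This gives a proper flat family of curves. We extend $V$ to it by identifying the frames of $c$ and $c'$ through $-1$.

Take further parameters $\delta_e\in\bC^2$. We look for sections $\xi^{\rm in}$ on the discs, $\upsilon_e$ on the necks, and $\xi$ on the remaining part, such that on the overlaps
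\begin{equation}\label{eq:match}
\begin{gathered}
(\gamma+\xi^{\rm in})\circ f_\tau=\gamma+\xi,\\
(x_c,y_c)+\xi=(x_c,0)+\upsilon_e,\qquad
(x_{c'},y_{c'})+\xi=(x_{c'},0)-\upsilon_e+\delta_e.
\end{gathered}
\end{equation}
Here $\xi$ is written in the frame of the respective leg. These conditions define a torsor under $V$. We allow $\xi$ poles of order at most $M$ at the points $b'$. For large $M$, the group $H^1$ of $V(M\sum b')$ vanishes on the central fiber. By Grauert's theorem the solutions form a finite-dimensional affine bundle $\mathcal N$ over the space of small $(\epsilon,\tau,\delta)$. It has a base point, at which $\xi$ and all parameters are zero.

Let $\Psi$ be the holomorphic map on $\mathcal N$ that records the following data:
\begin{itemize}
\item the polar parts of $\xi$ at the points $b'$;
\item the polar parts of $\lambda$ on $D\cap C^\circ$ and the $A$-periods of $\lambda$;
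\item the periods of $\lambda$ around the glued legs, omitting one leg on each component.
\end{itemize}
We claim that $\Psi|_{\epsilon=0}$ is a submersion at the base point. For $\epsilon=0$ the conditions at the legs say only that $\xi$ is holomorphic there and $\delta_e=\xi(c)+\xi(c')$. So a tangent vector is a pair $(\dot\tau,\dot\xi)$, where $\dot\xi$ is a section of $V$ on $C$ with poles at $b'$ and jump $\nu(\sum\dot\tau_jv_j)$ around $b$. The variation of $\lambda$ is the image of $\dot\xi$ in the exact sequence
$$
0\longrightarrow T_C(-D)\overset{\nu}{\longrightarrow}V\longrightarrow K_C(D)\longrightarrow0 .
$$

Since $D$ meets every component, $H^1(K_C(D))=0$. Hence $H^1(T_C(-D))\to H^1(V)$ is onto, and all polar parts at $b'$ occur. Next, every element of $H^0(K_C(D))$ comes from a pair without poles at $b'$, because the obstruction to lifting it lies in $H^1(T_C(-D))$ and can be absorbed in $\dot\tau$. Finally, the $A$-periods and polar parts of such an element are arbitrary, apart from the residue theorem on each component. This proves the claim.

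The implicit function theorem now gives a solution of $\Psi=0$ that depends holomorphically on $\epsilon$ and passes through the base point. By \eqref{eq:lambda} the period of $\lambda$ around $b$ is $\oint\hat y\,d\hat x-\oint y\,dx$. It vanishes, since both loops bound holomorphic discs. So the omitted periods vanish by Stokes' theorem, and (3) holds.

In particular $\oint_c\hat y_c\,d\hat x_c=\oint_{c'}\hat y_{c'}\,d\hat x_{c'}=0$. Write $\delta_e=(\delta',\delta'')$. By \eqref{eq:match},
$$
\hat x_c+\hat x_{c'}=\log\epsilon_e+\delta',\qquad \hat y_c+\hat y_{c'}=\delta''.
$$
Moving the contour through the neck shows that the two integrals add up to $2\pi i\delta''$. Thus $\delta''=0$. We take $Q_e=\epsilon_e\exp\delta'$ as new coordinates. On the central fiber $\nu$ has no zeros, and $dx_c$ generates the dualizing sheaf near the node. Both properties persist on a small polydisc, which completes the proof.
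\end{proof}

We mark $C_Q$ by the old $A$-loops together with a maximal homologically independent set of neck circles, each with its direction $d\hat x_c$. This defines $\cS_Q$. By (3), $\hat y_c$ vanishes at each free leg $c$, so $(\hat x_c,\hat y_c)$ makes $c$ a leg of $\cS_Q$.

\begin{lem}\label{lem:hol}
Away from the nodes, the forms $\omega^Q_{g,n}$ of $\cS_Q$ are holomorphic in $Q$ on a polydisc centered at $0$ that does not depend on $g$ and $n$.
\end{lem}

\begin{proof}
On each fiber, nodal or not, and for each smooth point $z'$, there is a unique section of the dualizing sheaf with a normalized double pole at $z'$ and zero $A$-periods. By Grauert's theorem it depends holomorphically on $(Q,z')$. This proves the assertion for $B$; see also \cite{Fay}.

For large $M$, choose a section $\sigma$ of $V^*(M\sum b')$ on the central fiber that is transversal at the nodes, and extend it to the family. On a smaller polydisc it is transversal on a fixed neighborhood of the nodes. With this $\sigma$, all residues in \eqref{eq:rec} lie away from the nodes. Locally in $Q$ they are integrals over fixed circles. The assertion follows by induction.
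\end{proof}

To compare $C_Q$ with $C$, let $\theta$ be a flat transversal direction near a point of $C^\circ$. For small $Q$, define a point $\rho_\theta(z)\in C_Q$ near $z$ and a form $\eta_\theta$ by
\begin{equation}\label{eq:rho}
\hat x_\theta\big(\rho_\theta(z)\big)=x_\theta(z),\qquad \eta_\theta=(\hat y\circ\rho_\theta-y)\,dx_\theta .
\end{equation}

\begin{lem}\label{lem:eta}
The map $\rho_\theta$ and the form $\eta_\theta$ are holomorphic, also on $D\cap C^\circ$. The periods of $\eta_\theta$ on the $A$-loops and around the glued legs vanish.
\end{lem}

\begin{proof}
Use a frame with $\theta=0$. Let $z$ be a coordinate centered at a point where $dx$ has a pole of order $m\ge0$. The function $x(z+wz^m)-x(z)$ is holomorphic in $(z,w)$, and its $w$-derivative at the origin is not zero. So \eqref{eq:rho} has a solution $\rho(z)=z+w(z,Q)z^m$ with $w$ holomorphic and $w(z,0)=0$. From \eqref{eq:lambda} and $\int_z^{\rho(z)}d\hat x=-\xi_x$ we get
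$$
\eta=\lambda+d\left(\half\xi_x\xi_y+\int_z^{\rho(z)}\big(\hat y-y(z)\big)\,d\hat x\right).
$$
The function in parentheses is single-valued. It is bounded near $z=0$, because $d\hat x$ and $d\hat y$ have poles of order at most $m$. Hence it is holomorphic. It is unchanged under $(x,y)\mapsto(\kappa x,\kappa^{-1}y+\kappa'x)$, so it is also single-valued along any loop with a flat transversal direction. The lemma now follows from Proposition~\ref{prop:family}(3).
\end{proof}

\section{Proof of the gluing formula}\label{sect:proof}

We show that the network and the curves $\cS_Q$ give two solutions of one boundary value problem for the cut-and-join equation, and that this problem has at most one solution.

\begin{Def}
A \emph{formal solution} is a system of symmetric forms $\varpi_{g,n}$ on $(P|_{C^\circ})^n$, for $g\ge0$ and $n\ge1$, which are power series in $Q$ and satisfy the following conditions.
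\begin{enumerate}
\item[(a)] The coefficients of $\varpi_{g,n}-\delta_{g,0}\delta_{n,2}B$ are holomorphic off the diagonals, and holomorphic across $z_i=z_j$ when $\theta_i=\theta_j$. The form $\varpi_{0,1}$ vanishes at $Q=0$.
\item[(b)] Equation \eqref{eq:caj} holds for all $g,n\ge0$, with the terms containing $\varpi_{0,1}$ included in \eqref{eq:R}.
\item[(c)] The $A$-periods vanish.
\item[(d)] At a glued leg $c$, expand $\varpi_{g,n}+\delta_{g,0}\delta_{n,1}y_c\,dx_c$ in the first variable, in the direction $dx_c$, as $\sum_{k\in\mathbb Z}a^c_kX_c^k\,dx_c$. Then $a_0^c=0$, and $a^c_{-k}=-Q_e^k\,a^{c'}_k$ for $k>0$, where $c'$ is the other leg of the same edge $e$.
\end{enumerate}
\end{Def}

\begin{lem}\label{lem:unique}
There is at most one formal solution.
\end{lem}

\begin{proof}
Suppose two solutions first differ in total degree $N$ in $Q$. Among the pairs $(g,n)$ at which they differ in this degree, take one with $2g+n$ minimal. Let $\Delta$ be the difference in degree $N$.

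The right side of \eqref{eq:caj} for $\varpi_{g,n}$ involves only forms with smaller $2g+n$, except for the product $\varpi_{0,1}\varpi_{g,n}$. This product is the same for both solutions in degree $N$, since $\varpi_{0,1}$ has no constant term. So $\Delta$ does not depend on $\theta_1$, and by (a) it is a holomorphic $1$-form in $z_1\in C^\circ$. By (d), the polar parts at the glued legs are determined by lower degrees, so $\Delta$ is holomorphic on $C$. By (c), $\Delta=0$.
\end{proof}

\begin{lem}\label{lem:B}
The Taylor expansions in $Q$ of $\varpi_{0,1}=\eta_\theta$ and of
$$
\varpi_{g,n}=(\rho_{\theta_1}\times\dots\times\rho_{\theta_n})^*\omega^Q_{g,n},\qquad (g,n)\ne(0,1),
$$
form a formal solution.
\end{lem}

\begin{proof}
The expansions exist by Lemmas~\ref{lem:hol} and~\ref{lem:eta}. Property (a) follows from admissibility, since two points with the same direction are moved by the same map. By \eqref{eq:rho}, the expression $Y=y+\hbar J/dx_\theta$ formed from the $\varpi_{g,n}$ is the expression $Y$ of $\cS_Q$ at the same value of $x_\theta$. It therefore satisfies \eqref{eq:burgers}, which is (b).

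The kernel $B$ of $C_Q$ has zero periods on the $A$-loops and on all neck circles. So (c) and $a_0^c=0$ follow from Proposition~\ref{prop:basic} and Lemma~\ref{lem:eta}.

On a neck, the forms $\omega^Q_{g,n}$ in the direction $d\hat x_c$ are holomorphic in the first variable, provided the other points lie outside. The same is true of $\hat y_c\,d\hat x_c=\hat y_{c'}\,d\hat x_{c'}$. For any such form $\omega$, moving the contour through the neck gives
$$
\oint_ce^{k\hat x_c}\,\omega=-Q_e^k\oint_{c'}e^{-k\hat x_{c'}}\,\omega .
$$
This is the rest of (d).
\end{proof}

We now build a formal solution from the network. On the unglued curve $\cS$ put
$$
\iota=\sum_{c}\sum_{k\ge1}\frac{p^c_k}k\Res_cX_c^{-k},\qquad
\omega^p_n=\sum_{m\ge0}\frac1{m!}\,\iota^{\otimes m}\omega_{n+m}\quad(n\ge1).
$$
Here $c$ runs over all legs, and $\iota$ acts on one argument, taken in the direction $dx_c$. Let $\la\cdots\ra_p$ denote the moments with cumulants $\omega_n^p$. Define
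$$
G=\ev\circ\exp\Big(-\sum_e\sum_{k\ge1}kQ_e^k\frac{\partial^2}{\partial p^c_k\partial p^{c'}_k}\Big),\qquad
\la\cdots\ra_\Gamma=\frac{G\big(Z\la\cdots\ra_p\big)}{G(Z)} .
$$

\begin{lem}\label{lem:A}
The cumulants of $\la\cdots\ra_\Gamma$ have the form $\sum_{g\ge0}\hbar^{2g-2+n}\varpi_{g,n}$, and the $\varpi_{g,n}$ form a formal solution.
\end{lem}

\begin{proof}
By Wick's theorem the cumulants are sums over connected graphs. A vertex carries a form $\omega_{g_v,n_v}$, with some arguments equal to the $q_i$ and the others replaced by Taylor coefficients at glued legs. A vertex with no $q_i$ carries a coefficient $F_{g_v,n_v}$. An edge carries a factor $-kQ_e^k$. The power of $\hbar$ is
$$
\sum_v(2g_v-2+n_v)=2g-2+n,
$$
where $g$ is $\sum g_v$ plus the first Betti number of the graph. For given $g$, $n$ and degree in $Q$ there are finitely many graphs. The same argument with $n=0$ gives the form of $\log Z_\Gamma(Q;0)$ stated in Theorem~\ref{thm:main}.

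The vertex $B(z_i,z_j)$ occurs only as a graph without edges. So (a) and (c) follow from Proposition~\ref{prop:basic}. Applying $\iota^{\otimes m}/m!$ to \eqref{eq:caj} shows that the $\omega_n^p$ satisfy the same equation. Hence \eqref{eq:burgers} holds in $\la\cdots\ra_p$. This identity is linear in the moments, so it holds in $\la\cdots\ra_\Gamma$, which proves (b).

At any leg $c$, in the direction $dx_c$, we have
\begin{equation}\label{eq:op}
Z\big\la\cJ(z)J(q_1)\cdots J(q_n)\big\ra_p=\sum_{k\in\mathbb Z}X_c^k\,dx_c\;\alpha_k^c\Big(Z\big\la J(q_1)\cdots J(q_n)\big\ra_p\Big).
\end{equation}
Indeed, the only term singular at $z=c$ is $\iota B$ in $\omega_1^p$, with polar part $\sum_{k>0}p^c_kX_c^{-k}dx_c$. For $k>0$, the coefficient of $X_c^kdx_c$ in $\omega_1^p+\hbar^{-1}y_cdx_c$ is $\alpha^c_k\log Z$, and its coefficient in $\omega^p_{m+1}$ is $\alpha_k^c\omega^p_m$. Property (d) follows from \eqref{eq:op} and the identity $G\circ\alpha^c_{-k}=-Q_e^k\,G\circ\alpha^{c'}_k$.
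\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:unique}, the formal solutions of Lemmas~\ref{lem:B} and~\ref{lem:A} coincide. We expand their moments at the free legs.

The operators $\alpha_k^c$ of a free leg commute with the exponential in $G$. By \eqref{eq:op}, the iterated residues for the second solution are
$$
\ev\big(\alpha^{c_1}_{k_1}\cdots\alpha^{c_n}_{k_n}Z_\Gamma\big)\big/Z_\Gamma(Q;0).
$$
For the first solution we have $\hat x_c\circ\rho=x_c$. By \eqref{eq:multi} with $s_i=0$, the same residues equal $\ev(\alpha^{c_1}_{k_1}\cdots\alpha^{c_n}_{k_n}Z_Q)$, where $Z_Q$ is the partition function of $\cS_Q$. Taking all $k_i>0$ proves (1).

For (2), note that $Q_e\,\partial G/\partial Q_e=G\circ\sum_{k>0}\alpha^{c'}_{-k}\alpha^{c'}_k$. By \eqref{eq:op}, the operator $\sum_{k>0}\alpha_{-k}\alpha_k$ is half the constant term of $\cJ^2/dx^2$, regularized by \eqref{eq:contraction}. Since
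$$
\frac{XX'}{(X-X')^2}=\frac1{(x-x')^2}-\frac1{12}+O\big((x-x')^2\big),
$$
we obtain
$$
Q_e\frac{\partial}{\partial Q_e}\log Z_\Gamma(Q;0)=\frac1{24}+\frac1{4\pi i}\oint_{c'}\frac{\la\no{\cJ^2}\ra_\Gamma}{dx_{c'}} .
$$
Transport the integral to $C_Q$ by $\rho$ and take the coefficient of $\hbar^{2g-2}$. This gives \eqref{eq:Fg}. The convergence follows from (1), (2) and Lemma~\ref{lem:hol}.
\end{proof}

\appendix
\section*{Appendix. Examples of Hurwitz differentials and networks}

\emph{The Lambert curve.} Take $x=\log z$, $y=z$, $\theta=-s$ and $\sigma=0$, and now put $t=1/(1-sz)$. In the first step of \eqref{eq:rec} the residue at $\infty$ vanishes, and we find
\begin{align*}
\omega_{1,1}&=-\frac1{12}\,d\int_0^s\Big(2t^3-\frac32t^4\Big)ds=\frac s{24}(t-1)(3t+1)\,dt,\\
\omega_{0,3}&=\sum_{i=1}^3d_{z_i}\Bigg(\frac{s_iz_i^2}{1-s_iz_i}\prod_{j\ne i}\frac{dz_j}{(z_i-z_j)^2}\Bigg).
\end{align*}
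When all times equal $1$, the poles on the diagonals cancel and $\omega_{0,3}=dt_1dt_2dt_3$. These are the initial values in \cite{EMS}. For independent times, the iterated residue of $\omega_{0,3}/(X_1X_2X_3)$ is
$$
\frac{s_2^2s_3^2}2+\frac{s_2s_3^3}3+\frac{s_3^4}6 .
$$
As a check, diagonalizing $\cK$ by Schur functions shows that the connected part of \eqref{eq:times} for $\mu=(1,1,1)$ is
$$
\hbar^{-3}\Big(\tfrac13\cosh\hbar(s_2+2s_3)+\tfrac23\cosh\hbar(s_2-s_3)-\cosh\hbar s_2-2\cosh\hbar s_3+2\Big).
$$
Its coefficient of $\hbar$ is the same polynomial.

\medskip
\emph{A network with no global projection.} Take two copies of the vertex of Proposition~\ref{prop:hodge} with the same $f$, and join their $i$-th legs with time $s_i$, for $i=1,2,3$. The curve $C_Q$ has genus two. Let $s_3=0$ and $s_1s_2\ne0$. The monodromy of $V$ is then generated by two shears. The only direction fixed by the first is $dy_1$, and the only direction fixed by the second is $dy_2$. Thus $\cS_Q$ has no flat direction. All the $F_g$ of this network are nevertheless given by \eqref{eq:rec} and \eqref{eq:Fg}.

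\end{document}
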